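\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{axiom}{Axiom}

\newcommand{\es}[2]{[#1\backslash #2]}
\newcommand{\sub}[2]{\{#1\backslash #2\}}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\U}[1]{\mathsf{U}_{\mathsf{#1}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hs}[1]{\mathcal{H}^*_{\mathsf{#1}}}

\title{Canonicity Through Classification:\\ The Six Notions of Meaninglessness in Call-by-Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Scrutability} is the accepted account of meaningfulness in the call-by-value $\lambda$-calculus (CbV), because it passes the tests that solvability passes in call-by-name (CbN): genericity and consistency. This leaves open which other notions pass them. We prove that \emph{exactly six} proper sets of terms containing $\Omega$ are invariant under CbV conversion, generic, and determined by finite approximants and closed instances. Two of them are maximal: the inscrutable terms and the CbN-unsolvable terms. These two remain canonical under much weaker assumptions. Every conversion-closed set containing $\Omega$, whose complement is semi-decidable and whose members can be consistently equated, is included in one of them. We also show that genericity follows from semi-decidability. Finally, one of the six sets, related to lenient evaluation, generates a theory with exactly two maximal consistent extensions, namely the observational equivalences of CbN and CbV.
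\end{abstract}

\section{Introduction}

\paragraph{Meaninglessness and Its Criteria}
A semantics of the untyped $\lambda$-calculus has to decide which terms carry no information. In call-by-name (CbN) the standard answer, due to Barendregt and Wadsworth \cite{Bar84,Wad76}, is the set of \emph{unsolvable} terms. Three properties support this choice.
\begin{enumerate}
\item \emph{Invariance:} the set is closed under conversion.
\item \emph{Collapsibility:} some consistent equational theory equates all its members.
\item \emph{Genericity:} if a term is meaningful, it remains so when a meaningless subterm is replaced by an arbitrary term.
\end{enumerate}

\paragraph{Call-by-Value}
In Plotkin's call-by-value calculus (CbV) \cite{Plo75}, the direct analogue of unsolvability is neither collapsible nor generic \cite{AG22}. Its place is taken by the \emph{inscrutable} terms, those with no closed instance that reduces to a value \cite{PR99}. Arrial, Guerrieri and Kesner \cite{AGK24} proved that this set is generic, in a strong stratified sense. They also proved its collapsibility operationally, and showed that the resulting theory has a unique maximal consistent extension. They read the parallel with CbN as a sign that scrutability is canonical.

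\paragraph{Validating versus Identifying}
Such results validate one candidate, but do not exclude others. Already in CbN there are uncountably many sets of meaningless terms in the axiomatic sense of \cite{KOV99}, see \cite{SV05,dV16}. CbV conversion is weaker than $\beta$-conversion, so it leaves still more freedom. To know whether scrutability is canonical, one has to find out what the alternatives are. That is the question answered here.

\paragraph{Our First Contribution: Exactly Two Maximal Notions}
We add one requirement to invariance and collapsibility: meaningfulness should be \emph{semi-decidable}, as is any property that is established by running a test. Theorem~\ref{thm:dichotomy} states that every such set of meaningless terms, if it contains $\Omega$, consists either of inscrutable terms only or of CbN-unsolvable terms only. In particular, the inscrutable terms form the \emph{greatest} such set containing $(\lambda x.I)\Omega$, the typical term on which CbV diverges and CbN does not.

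Genericity is not assumed. On the contrary, we show that a set with these properties is automatically generic for every semi-decidable observation that respects the collapse (Theorem~\ref{thm:auto}).

\paragraph{Our Second Contribution: Exactly Six Notions}
Operational notions of meaningfulness have two further standard properties. A meaningful term has a meaningful finite approximant, and it has a meaningful closed instance. With invariance and genericity, these properties leave exactly six possibilities (Theorem~\ref{thm:six}):
\[
\U{ans}\;\subsetneq\;\U{laz}\;\subsetneq\;\U{len}\;\subsetneq\;\U{n}\cap\U{v}\;\subsetneq\;\U{n},\ \U{v}.
\]
Here $\U{n}$ and $\U{v}$ are the unsolvable and the inscrutable terms, and $\U{laz}$ is divergence in the lazy $\lambda$-calculus. The set $\U{ans}$ arises when returning an unevaluated computation counts as success. The set $\U{len}$ arises when a result may be used before the computation producing it has terminated, as in lenient evaluation. Which of the six one is dealing with is decided by five fixed test terms.

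\paragraph{Our Third Contribution: Exactly Two Maximal Theories}
Equating $\U{n}$, or equating $\U{v}$, leads to a single maximal consistent theory, $\Hs{n}$ or $\Hs{v}$. We prove that equating the smaller set $\U{len}$ already forces a consistent theory to be included in one of these two (Theorem~\ref{thm:theories}). We also determine which notions survive garbage collection, the law characteristic of call-by-need.

\paragraph{Methodological Remark}
Like \cite{AGK24}, we work in the value substitution calculus \cite{AP12}, and the six-fold classification is proved for that calculus only. For Plotkin's original calculus we also obtain exactly two maximal notions, under the extra hypothesis that no meaningful term is equated with a meaningless one (Theorem~\ref{thm:plotkin}).

\paragraph{Outline}
Section~\ref{sec:calculus} presents the calculus, the six sets and their type systems. Section~\ref{sec:tools} states the axioms. Section~\ref{sec:effective} deals with semi-decidable notions, Section~\ref{sec:six} proves the classification, and Section~\ref{sec:theories} studies theories. Section~\ref{sec:conclusion} discusses related works. The proofs about types and ranks are in the Appendix.

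\section{The CbV-Calculus}\label{sec:calculus}

\paragraph{Syntax.}
Terms, values and list contexts are given by
\[
t,u,s ::= v \mid t\,u \mid t\es{x}{u},\qquad
v,w ::= x\mid\lambda x.t,\qquad
L ::= \Box\mid L\es{x}{u}.
\]
The explicit substitution (ES) in $t\es{x}{u}$ binds $x$ in $t$. Terms without ES are \emph{pure}. We work up to $\alpha$-conversion and write $t\sub{x}{u}$ for capture-avoiding substitution. A \emph{context} $C$ has one hole, anywhere, and plugging $C\pl{t}$ may capture variables. An \emph{answer} is a term $L\pl{v}$. It is a \emph{$\lambda$-answer} if $v$ is an abstraction. A \emph{closed instance} of $t$ is obtained by substituting closed values for all its free variables.

We use the following terms, where $x$ is not free in $t$:
\[
I:=\lambda x.x,\qquad \Omega:=(\lambda x.xx)(\lambda x.xx),\qquad
\delta:=\lambda y.\Omega,\qquad t^\bullet:=t\es{x}{\Omega}.
\]
We also set $W:=\lambda x.\lambda y.xx$ and $O:=\lambda y.WW$.

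\paragraph{Operational Semantics.}
Reduction $\to$ is the closure under all contexts of the capture-free rules
\[
L\pl{\lambda x.s}\,u\;\mapsto_{\mathsf{dB}}\;L\pl{s\es{x}{u}},
\qquad\qquad
t\es{x}{L\pl{v}}\;\mapsto_{\mathsf{sv}}\;L\pl{t\sub{x}{v}}.
\]
The equivalence it generates is called \emph{conversion}. Plotkin's rule $\beta_v$, which rewrites $(\lambda x.t)v$ to $t\sub{x}{v}$, is simulated in two steps. For example, $WW\to^*O$.

A \emph{theory} is a congruence containing conversion. It is \emph{consistent} if it does not equate all terms. Because of $\beta_v$, every theory is closed under substitution of values.

We write $=_\beta$ for the congruence generated by $(\lambda x.t)u=t\es{x}{u}=t\sub{x}{u}$. It contains conversion. A term is \emph{solvable} if it is $\beta$-equal to a head normal form, so this word always has its CbN sense. A term is \emph{scrutable} if some closed instance of it reduces to a value. This agrees with the definition by testing contexts used in \cite{AGK24}, see \cite{AP12,AG22}.

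\paragraph{Six Sets of Terms.}
For $k\geq1$, the \emph{probe}
\[
P_k\pl{t}:=(\lambda z.x_kO)\es{x_k}{x_{k-1}O}\cdots\es{x_2}{x_1O}\es{x_1}{t}
\]
feeds $k$ arguments to $t$ and isolates the last call under $\lambda z$.

\begin{definition}
A term belongs to
\begin{itemize}
\item $\U{ans}$ if none of its closed instances reduces to an answer;
\item $\U{laz}$ if none of its closed instances reduces to a $\lambda$-answer;
\item $\U{len}$ if it is inscrutable and there is no closed instance $t'$ of it and no $k\geq 1$ such that $P_k\pl{t'}$ reduces to a term $L\pl{\lambda z.v}$;
\item $\U{v}$ if it is inscrutable, and to $\U{n}$ if it is unsolvable.
\end{itemize}
Finally, $\U{nv}:=\U{n}\cap\U{v}$.
\end{definition}

Thus a term escapes $\U{len}$ if it terminates, or if some call to the function it delivers terminates, even though other ES keep running.

\paragraph{Approximants.}
\emph{Partial terms} may contain a constant $\bot$, which is not a value. A partial term is \emph{normal} if it contains no redex. The set $\A(t)$ of \emph{approximants} of $t$ consists of the normal partial terms obtained from a reduct of $t$ by replacing some subterms with $\bot$. When a partial term is used as a term, $\bot$ is read as $\Omega$.

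\paragraph{Quantitative Types.}
We use four non-idempotent type systems in the style of \cite{dC18,BKV17}, one for each atom $c\in\{\mathsf a,\mathsf l,\mathsf t,\mathsf o\}$. The first three atoms stand for \emph{answer}, \emph{lambda} and \emph{termination}. Types are
\[
\sigma ::= c\mid M\to\sigma,
\]
where $M$ is a finite multiset of \emph{value types}. The value types, written $A$, are the arrows and the atoms $\mathsf l$ and $\mathsf o$. An environment $\Gamma$ assigns such multisets to variables, almost all of them empty, and $+$ is pointwise union. The expression $\Delta\vdash u:[A_1,\dots,A_m]$ abbreviates $m$ premises $\Delta_i\vdash u:A_i$ with $\Delta=\sum_i\Delta_i$. The rules are:
\[
\frac{}{\Gamma+x:[A]\vdash x:A}\,(\mathsf{var})\qquad
\frac{c\in\{\mathsf a,\mathsf t\}}{\Gamma\vdash v:c}\,(\mathsf{val})\qquad
\frac{}{\Gamma\vdash\lambda x.t:\mathsf l}\,(\mathsf{lam})\qquad
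\frac{\Gamma,x:M\vdash t:\sigma}{\Gamma\vdash\lambda x.t:M\to\sigma}\,(\mathsf{abs})
\]
\[
\frac{\Gamma\vdash t:M\to\sigma\qquad\Delta\vdash u:M\qquad
\big(\Gamma'\vdash t:\mathsf t\qquad\Delta'\vdash u:\mathsf t\big)}
{\Gamma+\Delta+\Gamma'+\Delta'\vdash t\,u:\sigma}\,(\mathsf{app})
\]
\[
\frac{\Gamma,x:M\vdash t:\sigma\qquad\Delta\vdash u:M\qquad\big(\Delta'\vdash u:\mathsf t\big)}
{\Gamma+\Delta+\Delta'\vdash t\es{x}{u}:\sigma}\,(\mathsf{es})
\]
The premises in parentheses are present \emph{exactly when $\sigma=\mathsf t$}. Otherwise $\Gamma'$ and $\Delta'$ are empty. The axioms allow weakening.

A term is \emph{$c$-typable} if it has a derivation in the system with atom $c$. The \emph{size} $|\Pi|$ of a derivation $\Pi$ counts its rules other than $(\mathsf{es})$. A subterm occurrence is \emph{typed} in $\Pi$ if it is the subject of some judgment of $\Pi$. An untyped occurrence can be replaced by any term without affecting the derivation. A $\mathsf{dB}$-redex is \emph{active} if it is typed, and an $\mathsf{sv}$-redex is \emph{active} if its argument $L\pl{v}$ is typed.

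Unless stated otherwise, the next lemmas hold in each of the four systems.

\begin{lemma}[Subject Conversion]\label{lem:conv}
Let $t\to t'$. Then $\Gamma\vdash t:\sigma$ iff $\Gamma\vdash t':\sigma$. A derivation $\Pi$ for $t$ yields a derivation $\Pi'$ for $t'$ with $|\Pi'|\leq|\Pi|$, and the inequality is strict if the redex is active in $\Pi$. For $c\in\{\mathsf l,\mathsf o\}$, typings are also invariant under $=_\beta$.
\end{lemma}

Hence $\Omega$ is untypable, since it reduces to itself starting with a $\mathsf{dB}$-step at the root.

\begin{lemma}[Typed Approximation]\label{lem:approx}
If $\Gamma\vdash t:\sigma$, then $\Gamma\vdash a:\sigma$ for some $a\in\A(t)$.
\end{lemma}

\begin{lemma}[Shape]\label{lem:shape}
Let $a$ be a normal partial term with $\Gamma\vdash a:\sigma$, where $\Gamma$ contains no arrow. Then $a=L\pl{v}$ with $\Gamma\vdash v:\sigma$, and $\Gamma$ has no assumption on the variables bound by $L$. If $\sigma=\mathsf t$, then $L$ is empty.
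\end{lemma}

\begin{lemma}[Closed Instances]\label{lem:inst}
Let $c\neq\mathsf o$. If $t$ has type $\sigma$, so does the instance of $t$ in which every free variable is replaced by $O$. Conversely, if a closed instance of $t$ has type $\sigma$, so does $t$, in some environment.
\end{lemma}

\begin{proposition}[Characterizations]\label{prop:char}
The sets $\U{ans}$, $\U{laz}$, $\U{len}$ and $\U{n}$ consist of the terms that are not $c$-typable, for $c=\mathsf a$, $\mathsf l$, $\mathsf t$ and $\mathsf o$ respectively. The set $\U{v}$ consists of the terms that do not have the type $\mathsf t$ in any environment.
\end{proposition}

In particular, every term $t^\bullet$ is inscrutable. The last lemma is a form of completeness of call-by-need, and its proof by types follows the idea of \cite{Kes16}. It says that CbV reduction can solve a solvable term, up to pending substitutions.

\begin{lemma}[Solving by Value]\label{lem:solve}
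Let $t$ be solvable and $z$ a variable. There are a closed instance $t'$ of $t$ and closed values $\vec w$, all pure if $t$ is pure, such that $z:[\mathsf o]\vdash t'\,\vec w\,z:\mathsf o$. Moreover $t'\,\vec w\,z\to^*L\pl{z}$ for some $L$ that does not bind $z$.
\end{lemma}

\section{Towards a Classification: Key Tools}\label{sec:tools}

From now on, $U$ is a set of terms that \emph{contains $\Omega$ and does not contain all terms}.

\paragraph{Axioms.}
The first two axioms are criteria from the Introduction. The second is called surface genericity in \cite{AGK24} and light genericity in \cite{AL24}.

\begin{axiom}[Invariance]\label{ax:inv}
$U$ is closed under conversion.
\end{axiom}

\begin{axiom}[Genericity]\label{ax:gen}
If $u\in U$ and $C\pl{u}\notin U$, then $C\pl{t}\notin U$ for every term $t$.
\end{axiom}

The third axiom is the usual approximation property. It says that meaningfulness shows up after finitely many steps.

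\begin{axiom}[Approximation]\label{ax:app}
If $t\notin U$, then $a\notin U$ for some $a\in\A(t)$.
\end{axiom}

The fourth says that an open term is meaningful only if some program obtained from it is meaningful.

\begin{axiom}[Testability]\label{ax:test}
If $t\notin U$, then some closed instance of $t$ is not in $U$.
\end{axiom}

We call $U$ \emph{generic} if it satisfies Axioms~\ref{ax:inv} and~\ref{ax:gen}, and a \emph{notion of meaninglessness}, or simply a \emph{notion}, if it satisfies all four.

\paragraph{The Observational Preorder.}
For a generic set $U$, write $s\preceq t$ if $C\pl{t}\in U$ implies $C\pl{s}\in U$ for every context $C$. This preorder is closed under contexts, and $U$ is downward closed for it. We write $\approx$ for the associated equivalence.

\begin{lemma}\label{lem:basic}
Let $U$ be generic.
\begin{enumerate}
\item $u\preceq t$ for all $u\in U$ and all $t$.
\item $\approx$ is a consistent theory, and $U$ is the $\approx$-class of $\Omega$.
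\item $U$ is closed under substitution of values and under application to values.
\item $t^\bullet\preceq t$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 restates Axiom~\ref{ax:gen}. Item 2 follows from item 1, Axiom~\ref{ax:inv} and downward closure. For item 3, the theory $\approx$ is closed under substitution of values, the term $\Omega$ is closed, and $\Omega\,v\preceq\delta\,v\to^*\Omega$. Finally $t\es{x}{\Omega}\preceq t\es{x}{I}\to t$.
\end{proof}

We use this lemma freely below.

\begin{proposition}[Existence]\label{prop:exist}
$\U{ans}$, $\U{laz}$, $\U{len}$, $\U{nv}$, $\U{v}$ and $\U{n}$ are six distinct notions of meaninglessness. Their complements are recursively enumerable.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:char}, which gives recursive enumerability at once. For the five sets other than $\U{nv}$, Axiom~\ref{ax:inv} follows from Lemma~\ref{lem:conv} and Axiom~\ref{ax:app} from Lemma~\ref{lem:approx}. Axiom~\ref{ax:test} follows from Lemma~\ref{lem:inst}, or from Lemma~\ref{lem:solve} in the case of $\U{n}$.

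If $u$ is not $c$-typable, then it is untyped in every derivation for $C\pl{u}$ in that system, so it can be replaced by any term. This is Axiom~\ref{ax:gen} for $\U{ans}$, $\U{laz}$, $\U{len}$ and $\U{n}$. For $\U{v}$, Axiom~\ref{ax:gen} is exactly the CbV qualitative surface genericity theorem of \cite{AGK24}. Each axiom is preserved by intersection, which covers $\U{nv}$.

The following table, read off the typing rules, separates the six sets. A tick means membership.
\[
\begin{array}{l|ccccc}
 & x\es{x}{\Omega} & \delta^\bullet & (\lambda x.\delta)^\bullet & I^\bullet & \delta\\ \hline
\U{ans} & & & & & \\
\U{laz} & \checkmark & & & & \\
\U{len} & \checkmark & \checkmark & & & \\
\U{nv}  & \checkmark & \checkmark & \checkmark & & \\
\U{v}   & \checkmark & \checkmark & \checkmark & \checkmark & \\
\U{n}   & \checkmark & \checkmark & \checkmark & & \checkmark
\end{array}
\]
For instance, $(\lambda x.\delta)^\bullet$ has type $[\,]\to\mathsf t$ but not type $\mathsf t$.
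\end{proof}

\section{Semi-Decidable Meaningfulness}\label{sec:effective}

In this section we do not assume Axioms~\ref{ax:app} and~\ref{ax:test}. A set is \emph{co-r.e.} if its complement is recursively enumerable (r.e.).

\subsection{Genericity from Semi-Decidability}

The next lemma is Visser's theorem \cite{Vis80}, whose argument carries over to CbV.

\begin{lemma}[CbV Visser Lemma]\label{lem:visser}
Any two non-empty co-r.e.\ sets $U_0,U_1$ closed under $\beta_v$-conversion intersect.
\end{lemma}

\begin{proof}
Pick $s_0\in U_0$ and $s_1\in U_1$. Let $\varphi_e$ be the $e$-th partial computable function. Partial computable functions are representable by $\beta_v$-reduction \cite{DM08}. So there are a closed pure term $S$ and numerals $\underline e$ such that $S\,\underline e$ reduces to $\lambda x_0.\lambda x_1.x_i$ whenever $\varphi_e(0)=i\in\{0,1\}$. For a fresh $z$, put
\[
t_e:=S\,\underline e\;(\lambda z.s_0)\,(\lambda z.s_1)\,I .
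\]
If $\varphi_e(0)=i$, then $t_e$ $\beta_v$-reduces to $s_i$, and hence $t_e\in U_i$.

By Kleene's recursion theorem, there is an $e$ such that $\varphi_e(0)$ enumerates the complements of $U_0$ and $U_1$ in parallel, and returns $i$ as soon as it finds $t_e$ outside $U_i$. By the previous paragraph it cannot return. Hence $t_e\in U_0\cap U_1$.
\end{proof}

\begin{theorem}[Automatic Genericity]\label{thm:auto}
Let $U$ be co-r.e.\ and closed under conversion, and let $\T$ be a theory equating all members of $U$. Let $R$ be an r.e.\ union of $\T$-classes. If $u\in U$ and $C\pl{u}\in R$, then $C\pl{t}\in R$ for every $t$. In particular, if $U$ is itself a $\T$-class, then $U$ is generic.
\end{theorem}

\begin{proof}
The set $\{t\mid C\pl{t}\notin R\}$ is co-r.e.\ and closed under conversion. If it were non-empty, it would contain some $u'\in U$ by Lemma~\ref{lem:visser}. But $\T$ equates $C\pl{u'}$ with $C\pl{u}\in R$, a contradiction. For the last claim, let $R$ be the complement of $U$.
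\end{proof}

\subsection{The Dichotomy}

\begin{lemma}[Exclusion]\label{lem:excl}
Let $z$ be a variable and $\T$ a theory in which $\Omega\,z=\Omega$.
\begin{enumerate}
\item If $\T$ equates $\Omega$ with a scrutable term, then it equates $\Omega$ with a closed value.
\item If $\T$ equates $\Omega$ with a solvable term, then it equates $\Omega$ with $z^\bullet$.
\item If $\T$ does both, then it is inconsistent.
\end{enumerate}
\end{lemma}

\begin{proof}
All equations below are in $\T$. By substitution, $\Omega\,v=\Omega$ for every value $v$. Likewise $t=\Omega$ implies $t'=\Omega$ for every closed instance $t'$ of $t$, which proves item 1.

For item 2, let $t=\Omega$ with $t$ solvable. Lemma~\ref{lem:solve} gives $\Omega=\Omega\,\vec w\,z=t'\,\vec w\,z=L\pl{z}$. Therefore
\[
z^\bullet=z\es{x}{\Omega}=z\es{x}{L\pl{z}}\to L\pl{z}=\Omega .
\]

For item 3, we have $\Omega=v$ for some value $v$, so $\Omega=z^\bullet=z\es{x}{v}\to z$. By substitution every value equals $\Omega$. Then every term $s$ satisfies $s=(\lambda y.s)I=\Omega\,I=\Omega$, with $y$ fresh.
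\end{proof}

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $U$ be co-r.e.\ and closed under conversion, and suppose that some consistent theory equates all its members. Then $U\subseteq\U{v}$ or $U\subseteq\U{n}$. The sets $\U{v}$ and $\U{n}$ are therefore the only maximal sets with these properties.
\end{theorem}

\begin{proof}
Let $\T$ be such a theory. The set $\{t\mid t\,z\in U\}$ is co-r.e., is closed under conversion, and contains $\delta$. By Lemma~\ref{lem:visser} there is a term $u$ such that $u$ and $u\,z$ are both in $U$. So $\Omega\,z=u\,z=\Omega$ in $\T$. By Lemma~\ref{lem:excl}(3), $U$ cannot contain both a scrutable term and a solvable term.

Conversely, $\U{v}$ and $\U{n}$ are incomparable and satisfy the hypotheses, by Proposition~\ref{prop:exist} and Lemma~\ref{lem:basic}.
\end{proof}

\begin{corollary}[Canonicity of Scrutability]
Among the sets satisfying the hypotheses of Theorem~\ref{thm:dichotomy}, $\U{v}$ is the greatest one containing $(\lambda x.I)\Omega$, and $\U{n}$ is the greatest one containing $\lambda x.\Omega$.
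\end{corollary}

The proof uses only that $\Omega$ is a closed member of $U$, so any other closed member would do. On the other hand, ``co-r.e.'' can be neither dropped nor replaced by ``r.e.''. Indeed, $=_\beta$ extended with $\Omega=I$ is consistent \cite{Jac75}. The class of $\Omega$ in this theory is r.e., and it contains $I$, which is both scrutable and solvable.

\subsection{Plotkin's Calculus}

Lemma~\ref{lem:excl}(2) relies on reduction at a distance. In Plotkin's calculus, genericity can take its place. We evaluate an argument when it will be needed and discard it otherwise, as in clairvoyant evaluation \cite{HH19}.

\begin{theorem}[Dichotomy for Plotkin's Calculus]\label{thm:plotkin}
Let $U$ be a proper subset of the pure terms that contains $\Omega$. Suppose that it satisfies Axioms~\ref{ax:inv} and~\ref{ax:gen} for $\beta_v$-conversion, pure terms and pure contexts. Then $U\subseteq\U{v}$ or $U\subseteq\U{n}$. This applies whenever $U$ is co-r.e.\ and is the class of $\Omega$ in a consistent congruence on pure terms containing $\beta_v$.
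\end{theorem}

\begin{proof}
Lemma~\ref{lem:basic}(1--3), Lemma~\ref{lem:visser} and Theorem~\ref{thm:auto} hold for the pure calculus with the same proofs. This gives the last sentence.

Consider a pure term that is not a value, with a derivation whose environment contains no arrow. Among its typed applications lying outside abstractions, choose a minimal one, $h\,q$. By minimality $h$ is a value. It has an arrow type in an environment without arrows, so it is an abstraction. By minimality again, $q$ is a value or is untyped. Call $h\,q$ a \emph{selected} redex.

Suppose that $U$ contains a scrutable term. By Proposition~\ref{prop:char} and Lemma~\ref{lem:inst}, it contains a closed pure term of type $\mathsf t$. In a derivation of type $\mathsf t$, all subterms outside abstractions are typed. So a selected redex is a $\beta_v$-redex, and contracting it decreases the size of the derivation. Hence the term $\beta_v$-reduces to an abstraction, which lies in $U$. By genericity $\delta\in U$.

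Suppose that $U$ also contains a solvable term. By Lemma~\ref{lem:solve} there is $s\in U$ with $z:[\mathsf o]\vdash s:\mathsf o$. Choose such an $s$ with a derivation of least size. If $s$ is not a value, take a selected redex and, if its argument is untyped, replace that argument by $\delta$. The derivation remains valid, and the term remains in $U$ because $\delta\in U$. The redex is now a $\beta_v$-redex, and contracting it contradicts minimality.

Thus $s$ is a value of type $\mathsf o$, which means $s=z$. Then $U$ contains all values. It also contains all pure terms $t$, since $(\lambda y.t)I$ reduces to $t$ for a fresh $y$. This is a contradiction.
\end{proof}

\section{The Classification}\label{sec:six}

In this section $U$ is an arbitrary notion of meaninglessness. We show that it is determined by the five test terms of Proposition~\ref{prop:exist}.

\subsection{Closed Approximants}

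Let $\A^\circ(t)$ be the set of approximants of closed instances of $t$. Axioms~\ref{ax:inv} and~\ref{ax:gen} give one direction of the following equivalence, and Axioms~\ref{ax:test} and~\ref{ax:app} give the other:
\begin{equation}\label{eq:closed}
t\in U\iff\A^\circ(t)\subseteq U .
\end{equation}
It thus suffices to understand closed normal partial terms. For a partial term $a$, let $a^\delta$ be the closed term obtained by substituting $\delta$ for all its free variables.

\begin{lemma}[Stuck Substitutions]\label{lem:stuck}
Let $a$ be a normal partial term.
\begin{enumerate}
\item If $a$ is not an answer, then $a^\delta\in U$.
\item If $a=L\pl{b}$, then $a^\delta\preceq b^\delta$.
\item Suppose $\delta^\bullet\in U$. Then $t^{\bullet\bullet}\approx t^\bullet$ for all $t$, and if $a=L\pl{b}$ with $L$ non-empty, then $a^\delta\approx(b^\delta)^\bullet$.
\end{enumerate}
\end{lemma}

\begin{proof}
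We prove items 1 and 2 together, by induction on $a$. Values and $\bot$ are immediate.

Let $a=s\es{x}{u}$, and let $s'$ be $s$ with $\delta$ substituted for all free variables except $x$. As $a$ is normal, $u$ is not an answer, so $u^\delta\in U$. Hence
\begin{equation}\label{eq:peel}
a^\delta=s'\es{x}{u^\delta}\preceq s'\es{x}{\delta}\to s^\delta ,
\end{equation}
and both items follow from the induction hypothesis for $s$.

Let $a=s\,u$. Only item 1 needs proof. By induction, each of $s^\delta$ and $u^\delta$ is below a closed value, namely $\delta$ for a non-answer and $v^\delta$ for an answer $L\pl{v}$. Since $s$ is not a $\lambda$-answer, $s^\delta\preceq\delta$. So $a^\delta\preceq\delta\,w\to^*\Omega$ for some value $w$.

For item 3, we have $\delta^{\bullet\bullet}\preceq\delta^\bullet\in U$, so $t^\bullet\approx t\es{x}{\delta^{\bullet\bullet}}\to t^{\bullet\bullet}$. In \eqref{eq:peel} we now have $u^\delta\approx\delta^\bullet$, so $a^\delta\approx s'\es{x}{\delta^\bullet}\to(s^\delta)^\bullet$. Iterate along $L$ and merge the bullets.
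\end{proof}

Consequently, when $\delta^\bullet\in U$, a closed normal partial term $a$ is of one of three kinds:
\begin{itemize}
\item[(K1)] a non-answer, which belongs to $U$;
\item[(K2)] an abstraction;
\item[(K3)] an answer $L\pl{v}$ with $L$ non-empty, and then $a\approx(\lambda y.p)^\bullet$, where $\lambda y.p:=v^\delta$.
\end{itemize}
In the third case we call $p$ the \emph{body} of $a$. Neither the kind nor the body depends on $U$.

We shall reason by passing from $a$ to its body and then using \eqref{eq:closed} again. This may increase the size of terms, so another measure is needed. The \emph{rank} $\mathrm{rk}(t)$ is the least $n$ such that $t\,x_1\cdots x_n\in\U{ans}$ for fresh distinct variables $x_i$. It is $\infty$ if there is no such $n$.

\begin{lemma}[Ranks]\label{lem:rank}
\begin{enumerate}
\item $\mathrm{rk}(t^\bullet)\leq\mathrm{rk}(t)$, and $\mathrm{rk}(a)\leq\mathrm{rk}(t)$ for all $a\in\A^\circ(t)$.
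\item Every unsolvable normal partial term has finite rank.
\item If $a$ is of kind (K3), with body $p$ and finite rank, then $\mathrm{rk}(p)<\mathrm{rk}(a)$.
\end{enumerate}
\end{lemma}

\subsection{Upper and Lower Bounds}

\begin{lemma}[Upper Bounds]\label{lem:upper}
\begin{enumerate}
\item If $x\es{x}{\Omega}\notin U$, then $U\subseteq\U{ans}$.
\item If $\delta^\bullet\notin U$, then $U\subseteq\U{laz}$.
\item If $\delta\notin U$, then $U\subseteq\U{v}$.
\item If $I^\bullet\notin U$, then $U\subseteq\U{n}$.
\item $U$ does not contain both $\delta$ and $I^\bullet$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U\not\subseteq\U{ans}$, then $U$ contains a closed answer $L\pl{v}$, and $x\es{x}{\Omega}\approx x\es{x}{L\pl{v}}\to L\pl{v}$.

If $U\not\subseteq\U{laz}$, then $U$ contains a closed term $L\pl{\lambda y.p}$, and hence $L\pl{\delta}$ by genericity. So $\delta^\bullet\approx\delta\es{x}{L\pl{\delta}}\to L\pl{\delta}$.

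Items 3--5 follow from Lemma~\ref{lem:excl} for the theory $\approx$. For item 3, note that $\delta$ is below every closed value. For item 4, substitute $I$ for $z$.
\end{proof}

\begin{lemma}[Lazy Lower Bounds]\label{lem:lazy}
We always have $\U{ans}\subseteq U$. If $x\es{x}{\Omega}\in U$, then $\U{laz}\subseteq U$.
\end{lemma}

\begin{proof}
If $t\in\U{ans}$, then $\A^\circ(t)$ contains no answer. So $t\in U$ by Lemma~\ref{lem:stuck}(1) and \eqref{eq:closed}.

Now suppose $x\es{x}{\Omega}\in U$. If $t\in\U{laz}$, then $\A^\circ(t)$ contains no $\lambda$-answer. It remains to show that closed normal partial terms $L\pl{y}$ belong to $U$. The difficulty is that the returned variable $y$ may also occur in other ES of $L$. We proceed in three steps.

\emph{Step 1: for every term $s$ and distinct variables $x,y$ not free in $s$, the term $G_s:=y\es{x}{s}\es{y}{\Omega}$ is in $U$.}
By Axiom~\ref{ax:test} we may take $s$ closed. No reduct of $\Omega$ is an answer. Hence every reduct of $G_s$ has the form $L\pl{y}\es{y}{r}$, where $r$ is a reduct of $\Omega$, $L$ does not bind $y$, and $L\pl{I}$ is closed.

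An approximant of $G_s$ is thus either a non-answer, which is in $U$, or a term $a=L'\pl{y}\es{y}{r'}$. In the second case $r'$ is a closed normal non-answer, and $L'\pl{I}$ is closed and normal. By Lemma~\ref{lem:stuck}, $r'\in U$ and $L'\pl{I}\preceq I$. Therefore
\[
L'\pl{y}\leftarrow y\es{x}{L'\pl{I}}\preceq y\es{x}{I}\to y ,
\]
and so $a\preceq y\es{y}{\Omega}\in U$. Axiom~\ref{ax:app} concludes the step.

\emph{Step 2: two equivalences.}
The answers $G_s$ and $y^\bullet\es{y}{\Omega}$ are in $U$, the second because it is below $y\es{y}{\Omega}$. Replace the $\Omega$ in an ES by one of these answers and fire that ES. For all terms $t,s$, all $x$ not free in $t$, and all $y$, this gives
\[
t^\bullet\approx(t\es{x}{s})^\bullet
\qquad\text{and}\qquad
t\es{y}{\Omega}\approx t^\bullet\es{y}{\Omega}.
\]

\emph{Step 3.}
Let $L$ be any list context that does not bind $y$. Its ES may mention $y$. Since $y\es{x}{L\pl{I}}\to L\pl{y}$, Step 2 yields
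\[
L\pl{y}\es{y}{\Omega}\;\approx\;(y\es{x}{L\pl{I}})^\bullet\es{y}{\Omega}\;\approx\;y^\bullet\es{y}{\Omega}\;\in U .
\]
Finally, write a closed normal answer returning $y$ as $L_2\pl{L_1\pl{y}\es{y}{r}}$, where $L_1$ does not bind $y$. By Lemma~\ref{lem:stuck} it is below a term $L_1'\pl{y}\es{y}{r^\delta}$ with $r^\delta\in U$. We have just shown that such a term is in $U$.
\end{proof}

\begin{lemma}[Remaining Lower Bounds]\label{lem:lower}
\begin{enumerate}
\item If $I^\bullet\in U$, then $\U{v}\subseteq U$.
\item If $(\lambda x.\delta)^\bullet\in U$, then $\U{nv}\subseteq U$.
\item If $\delta\in U$, then $\U{n}\subseteq U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For every value $w$ we have $I^\bullet\,w\to^*w^\bullet$, so $w^\bullet\in U$. In particular $\delta^\bullet\in U$, and all terms of kinds (K1) and (K3) are in $U$. If $t\in\U{v}$, then $\A^\circ(t)$ contains no term of kind (K2). So $t\in U$.

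(2) By genericity $\delta^\bullet\in U$. For any term $p$ and fresh $x,z$, consider the context
\[
C:=(\lambda y.\,p\es{z}{xI})\es{x}{\Box}.
\]
Then $C\pl{\delta^\bullet}\to^*(\lambda y.p^\bullet)^\bullet$ and $C\pl{(\lambda x.\delta)^\bullet}\to^*(\lambda y.p)^\bullet$. Both plugged terms are in $U$, so
\begin{equation}\label{eq:lower}
(\lambda y.p)^\bullet\approx(\lambda y.p^\bullet)^\bullet .
\end{equation}

We show by induction on rank that every inscrutable term $t$ of finite rank is in $U$. Let $a\in\A^\circ(t)$. It is not of kind (K2), and kind (K1) is immediate. If $a$ is of kind (K3) with body $p$, then $p^\bullet$ is inscrutable, and $\mathrm{rk}(p^\bullet)<\mathrm{rk}(t)$ by Lemma~\ref{lem:rank}. So $p^\bullet\in U$, and \eqref{eq:lower} gives $a\approx(\lambda y.\Omega)^\bullet=\delta^\bullet\in U$.

Now let $t\in\U{nv}$. Every member of $\A^\circ(t)$ is in $\U{nv}$, so it is inscrutable and has finite rank by Lemma~\ref{lem:rank}(2). Hence $t\in U$.

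(3) We have $(\lambda x.\delta)^\bullet\preceq\lambda x.\delta\approx\lambda x.\Omega\in U$, so item 2 applies. If $t$ is unsolvable, then $t^\bullet\in\U{nv}\subseteq U$. Moreover $t^\bullet\approx t\es{x}{\delta}\to t$, so $t\in U$.
\end{proof}

\subsection{The Lenient Case}

\begin{lemma}[Lenient Uniqueness]\label{lem:lenient}
If $\delta^\bullet\in U$ and $(\lambda x.\delta)^\bullet\notin U$, then $U=\U{len}$.
\end{lemma}

\begin{proof}
Since $(\lambda x.\delta)^\bullet\in\U{nv}$, Lemma~\ref{lem:lower} shows that neither $I^\bullet$ nor $\delta$ is in $U$. So $U\subseteq\U{nv}$ by Lemma~\ref{lem:upper}. We claim that, for every closed abstraction $\lambda y.p$,
\begin{equation}\label{eq:len}
(\lambda y.p)^\bullet\in U\iff p\in U .
\end{equation}

If $p\in U$, then $(\lambda y.p)^\bullet\approx\delta^\bullet\in U$. Conversely, suppose $(\lambda y.p)^\bullet\in U$, and let $b$ be an approximant of $p\sub{y}{v}$ for a closed value $v$. We must show $b\in U$. For $C:=(\lambda z.xv)\es{x}{\Box}$ we have
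\[
C\pl{\delta^\bullet}\to^*\delta^\bullet
\qquad\text{and}\qquad
C\pl{(\lambda y.p)^\bullet}\to^*(\lambda z.p\sub{y}{v})^\bullet .
\]
So the last term is in $U$, and by invariance and genericity $(\lambda z.b)^\bullet\in U$. There are three cases.
\begin{itemize}
\item If $b$ is of kind (K1), then $b\in U$.
\item If $b$ is of kind (K2), then $\delta\preceq b$. So $(\lambda z.\delta)^\bullet\in U$, contrary to the hypothesis.
\item If $b$ is of kind (K3), then $b\approx b^\bullet$ by Lemma~\ref{lem:stuck}(3). Also $b^\bullet\in U$, because $(\lambda z.b)^\bullet I\to^*b^\bullet$.
\end{itemize}
This proves \eqref{eq:len}.

The notion $\U{len}$ satisfies the hypotheses of the lemma, so all of the above applies to it too. We show by induction on rank that $U$ and $\U{len}$ agree on every term $t$ of finite rank. Let $a\in\A^\circ(t)$. If $a$ is of kind (K1), it is in both sets. If it is of kind (K2), it is in neither. If it is of kind (K3), then by \eqref{eq:len} its membership in either set is that of its body, whose rank is smaller than $\mathrm{rk}(t)$. We conclude by \eqref{eq:closed}.

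Finally, a closed normal partial term either is solvable, and lies in neither set, or has finite rank. By \eqref{eq:closed} the two sets are equal.
\end{proof}

\begin{theorem}[Classification]\label{thm:six}
There are exactly six notions of meaninglessness. They are ordered as
\[
\U{ans}\subsetneq\U{laz}\subsetneq\U{len}\subsetneq\U{nv}\subsetneq\U{v},\ \U{n},
\]
where $\U{v}$ and $\U{n}$ are incomparable.
\end{theorem}

\begin{proof}
The six sets are distinct notions by Proposition~\ref{prop:exist}. Let $U$ be any notion. The following cases are exhaustive.
\begin{itemize}
\item If $x\es{x}{\Omega}\notin U$, then $U=\U{ans}$ by Lemmas~\ref{lem:upper}(1) and~\ref{lem:lazy}.
\item If $x\es{x}{\Omega}\in U$ and $\delta^\bullet\notin U$, then $U=\U{laz}$ by Lemmas~\ref{lem:upper}(2) and~\ref{lem:lazy}.
\item If $\delta^\bullet\in U$ and $(\lambda x.\delta)^\bullet\notin U$, then $U=\U{len}$ by Lemma~\ref{lem:lenient}.
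\item If $(\lambda x.\delta)^\bullet\in U$ and $I^\bullet,\delta\notin U$, then $U=\U{nv}$ by Lemmas~\ref{lem:upper}(3,4) and~\ref{lem:lower}(2).
\item If $I^\bullet\in U$, then $U=\U{v}$ by Lemmas~\ref{lem:upper}(3,5) and~\ref{lem:lower}(1).
\item If $\delta\in U$, then $U=\U{n}$ by Lemmas~\ref{lem:upper}(4,5) and~\ref{lem:lower}(3).
\end{itemize}
The inclusions follow from the same bounds, applied to the rows of the table in Proposition~\ref{prop:exist}.
\end{proof}

\section{Theories}\label{sec:theories}

\subsection{Two Maximal Theories}

Let $\Hs{v}$ and $\Hs{n}$ be the equivalences $\approx$ associated with $\U{v}$ and $\U{n}$. They are the observational theories of CbV and CbN studied in \cite{AGK24}.

\begin{theorem}\label{thm:theories}
Every consistent theory that equates all members of $\U{len}$ is included in $\Hs{v}$ or in $\Hs{n}$. These two are exactly the maximal consistent theories that do so.
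\end{theorem}

\begin{proof}
Let $\T$ be such a theory, and suppose $\T\not\subseteq\Hs{v}$. Then $\T$ equates an inscrutable term with a scrutable one. Taking closed instances, it equates a closed inscrutable term $s$ with a value $v$. The term $\delta\es{x}{s}$ is not $\mathsf t$-typable, because $s$ does not have type $\mathsf t$ and $\delta$ has no arrow type. So in $\T$ we have
\[
\Omega=\delta\es{x}{s}=\delta\es{x}{v}=\delta ,
\qquad\text{and hence}\qquad
t^\bullet=t\es{x}{\delta}=t\quad\text{for all }t .
\]

Let $t$ be unsolvable. Obtain $t^\flat$ from $t$ by replacing every abstraction $\lambda x.p$ with $\lambda x.p^\bullet$, recursively, and then adding one more $\bullet$ at the root. Then $t^\flat=t$ in $\T$, and $t^\flat=_\beta t$.

We claim that $t^\flat\in\U{len}$. Suppose it has a derivation with atom $\mathsf t$. If some judgment of this derivation has type $\mathsf t$, take one closest to the root. It is the conclusion or the premise of an $(\mathsf{abs})$ rule. Its subject therefore has the form $p^\bullet$, which is inscrutable, a contradiction. So no judgment has type $\mathsf t$, and the derivation uses neither $(\mathsf{val})$ nor the premises in parentheses. Renaming the atom $\mathsf t$ to $\mathsf o$ then shows that $t^\flat$ is $\mathsf o$-typable. This contradicts the unsolvability of $t$, and proves the claim.

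Thus $\T$ equates all unsolvable terms, including $\Omega$, $\Omega\,z$ and the scrutable term $\delta$. By Lemma~\ref{lem:excl}(3) it equates none of them with a solvable term. So $\U{n}$ is a $\T$-class, which implies $\T\subseteq\Hs{n}$.

Both $\Hs{v}$ and $\Hs{n}$ are consistent and equate all members of $\U{len}$. They are incomparable, since $I^\bullet=\Omega$ holds only in the first and $\delta=\Omega$ only in the second. The last claim follows.
\end{proof}

\subsection{Stronger Calculi}

A notion \emph{validates} a law if replacing one side of the law by the other, in any context, preserves membership. We consider Moggi's \emph{identity law} $x\es{x}{t}=t$ \cite{Mog89}, and \emph{garbage collection}, $t\es{x}{u}=t$ for $x$ not free in $t$. The latter is the law that separates call-by-need from CbV \cite{MOTW99}.

\begin{corollary}\label{cor:laws}
\begin{enumerate}
\item Exactly five notions validate the identity law: all but $\U{ans}$.
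\item Exactly three validate garbage collection: $\U{ans}$, $\U{laz}$ and $\U{n}$.
\item Exactly two validate $\beta$: $\U{laz}$ and $\U{n}$.
\item If the theory in Theorem~\ref{thm:dichotomy} contains garbage collection, then $U\subseteq\U{n}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By rule $(\mathsf{es})$ and weakening, the two sides of the identity law have the same typings for $c\in\{\mathsf l,\mathsf t,\mathsf o\}$. The two sides of garbage collection have the same typings for $c\in\{\mathsf a,\mathsf l,\mathsf o\}$. With Lemma~\ref{lem:conv}, this gives the positive claims of items 1--3.

For the negative claims, $\U{ans}$ separates $x\es{x}{\Omega}$ from $\Omega$, while $\U{len}$, $\U{nv}$ and $\U{v}$ separate $\delta^\bullet$ from $\delta$.

For item 4, a solvable member of $U$ would give $\Omega=z^\bullet=z$ by Lemma~\ref{lem:excl}(2). This is inconsistent, as in the proof of Lemma~\ref{lem:excl}(3).
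\end{proof}

\section{Related Works and Conclusion}\label{sec:conclusion}

\paragraph{Related Works}
Three lines of work are closest to this paper.
\begin{itemize}
\item \emph{Meaninglessness in CbV.} Scrutability was introduced by Paolini and Ronchi Della Rocca \cite{PR99} and developed in \cite{AP12,AG22}. The failure of CbV unsolvability \cite{AG22} is a particular case of the conflict described by Lemma~\ref{lem:excl}. Arrial, Guerrieri and Kesner \cite{AGK24}, and Accattoli and Lancelot \cite{AL24}, prove genericity for a given notion and derive maximality of its observational theory. Our results quantify over the notions themselves.

\item \emph{Axiomatic meaninglessness in CbN.} Kennaway, van Oostrom and de Vries \cite{KOV99} give sufficient conditions for a set to be collapsible and generic. Severi and de Vries \cite{SV05} show that, among the infinitary normal forms induced by such sets, only B\"ohm trees and L\'evy--Longo trees are continuous. This is the nearest precedent of Theorem~\ref{thm:six}. Its hypotheses are different, and its conclusion matches Corollary~\ref{cor:laws}(3).

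\item \emph{Co-r.e.\ sets of terms.} Lemma~\ref{lem:visser} is due to Visser \cite{Vis80} in CbN. Statman used such sets to represent undefinedness, see \cite{Bar92}. Berline, Manzonetto and Salibra \cite{BMS09} apply Visser's theorem to the terms denoting the least element of an effective model. We use it to derive genericity and the dichotomy.
\end{itemize}
The set $\U{laz}$, and the use of $O$ as a most informative argument, come from the lazy $\lambda$-calculus \cite{Abr90}. The name of $\U{len}$ refers to lenient evaluation \cite{Tre00} by analogy. To our knowledge, $\U{len}$ and $\U{ans}$ have not been considered before as sets of meaningless terms.

\paragraph{Conclusion}
Scrutability is canonical in a precise sense. Once $(\lambda x.I)\Omega$ is declared meaningless, no invariant, collapsible set with semi-decidable complement can contain a scrutable term. The only other maximal choice is CbN unsolvability. Under the four axioms, exactly four further notions lie below these two.

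Two questions remain open for Plotkin's calculus. We do not know whether collapsibility alone suffices in the co-r.e.\ case of Theorem~\ref{thm:plotkin}, nor what the analogue of Theorem~\ref{thm:six} is. The same classification problem can be posed for the bang calculus, where one notion has been validated in \cite{KAG24}, and for calculi with effects.

\appendix
\section*{Technical Appendix}

\section{Proofs of Section~\ref{sec:calculus}}

The axioms have arbitrary environments. Hence assumptions can be added to a derivation without changing its size, and assumptions on a variable not free in the subject can be removed. We use both facts tacitly.

\begin{lemma}[Substitution]\label{lem:subst}
Suppose that $u$ is a value or that $c\in\{\mathsf l,\mathsf o\}$.
\begin{enumerate}
\item Let $\Pi$ derive $\Gamma,x:M\vdash t:\sigma$, and let $\Pi_1,\dots,\Pi_m$ derive $\Delta\vdash u:M$. Then $\Gamma+\Delta\vdash t\sub{x}{u}:\sigma$ has a derivation of size at most $|\Pi|+\sum_i|\Pi_i|-m$.
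\item If $\Theta\vdash t\sub{x}{u}:\sigma$, then $\Gamma,x:M\vdash t:\sigma$ and $\Delta\vdash u:M$ for some $M$ and some $\Gamma+\Delta=\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $(\mathsf{var})$ axioms for $x$ in $\Pi$ consume distinct elements of $M$. Replace each of them by the corresponding $\Pi_i$, and drop the remaining $\Pi_i$. Each element of $M$ saves at least one rule. A $(\mathsf{val})$ axiom with subject $x$ can occur only if $c\in\{\mathsf a,\mathsf t\}$, and it then stays valid because $u$ is a value.

(2) Consider the subderivations whose subjects are the substituted copies of $u$. Those with a value type make up $\Delta\vdash u:M$, and are replaced by $(\mathsf{var})$ axioms. Any other one has type $\mathsf a$ or $\mathsf t$. Then $u$ is a value, so that subderivation is a $(\mathsf{val})$ axiom, which also applies to $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
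We show that the terms in each of the following pairs have the same typings, and that size does not increase from left to right:
\begin{enumerate}
\item[(i)] $s\es{y}{r}\,u$ and $(s\,u)\es{y}{r}$, with $y$ not free in $u$;
\item[(ii)] $t\es{x}{s\es{y}{r}}$ and $t\es{x}{s}\es{y}{r}$, with $y$ not free in $t$;
\item[(iii)] $(\lambda x.s)u$ and $s\es{x}{u}$;
\item[(iv)] $t\es{x}{v}$ and $t\sub{x}{v}$.
\end{enumerate}
Let $\sigma$ be the type of the conclusion.

In (i) and (ii), a derivation of the left term types $s\es{y}{r}$ some number of times with value types, and once more with $\mathsf t$ exactly when $\sigma=\mathsf t$. The $j$-th of these subderivations consists of a derivation for $s$ with a multiset $N_j$ for $y$, derivations of $r:N_j$ and, if its type is $\mathsf t$, a derivation of $r:\mathsf t$. The same pieces form a derivation of the right term, with a single $(\mathsf{es})$ rule for $y$ using $\sum_jN_j$. Only the number of $(\mathsf{es})$ rules changes. Conversely, on the right the multiset of $y$ is the sum of the $N_j$ coming from derivations for $s$ and of a remainder due to weakening. Drop the derivations for $r$ that match the remainder, and regroup the rest.

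In (iii), going from left to right replaces $(\mathsf{app})$ and $(\mathsf{abs})$ by $(\mathsf{es})$. If $\sigma=\mathsf t$, it also removes the $(\mathsf{val})$ axiom for $\lambda x.s$. This can be reversed, and it strictly decreases size.

Pair (iv) is Lemma~\ref{lem:subst}, with a $(\mathsf{val})$ axiom for $v$ removed or added if $\sigma=\mathsf t$. Size strictly decreases whenever $v$ is typed.

A $\mathsf{dB}$-step at the root is a sequence of instances of (i) followed by (iii). An $\mathsf{sv}$-step is a sequence of instances of (ii) followed by (iv), and $v$ is typed in the last stage if $L\pl{v}$ was typed in the first. For a step inside a context, transform every subderivation whose subject is the redex, or its contractum for the converse direction.

Finally, if $c\in\{\mathsf l,\mathsf o\}$, then (iv) holds for any term in place of $v$. With (iii), this gives invariance under $=_\beta$.
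\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Among all reducts $s$ of $t$ and all derivations of $\Gamma\vdash s:\sigma$, choose one of least size. By Lemma~\ref{lem:conv}, no redex of $s$ is active. Replace the maximal untyped subterms of $s$ by $\bot$, and call the result $a$. The derivation still types $a$. A redex of $a$ would be an active redex of $s$, so $a$ is normal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
By induction on $a$. The case $\bot$ cannot occur, and values are immediate.

If $a=s\,u$, then $s$ has an arrow type in an environment without arrows. By induction $s=L\pl{v}$, where $v$ has that typing too. So $v$ is an abstraction and $a$ is a redex, a contradiction.

If $a=s\es{x}{u}$, then $u$ is not an answer. By induction it has no typing in an environment without arrows. Hence the multiset of $x$ is empty, $\sigma\neq\mathsf t$, and $\Gamma\vdash s:\sigma$. Apply the induction hypothesis to $s$.
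\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inst}]
For $c\neq\mathsf o$, the term $O$ has every type, by induction on types. It has type $c$ by $(\mathsf{val})$ or $(\mathsf{lam})$. If it has type $\sigma$, then so does $WW$ by Lemma~\ref{lem:conv}, and $O=\lambda y.WW$ has type $M\to\sigma$ by weakening and $(\mathsf{abs})$. Both claims now follow from Lemma~\ref{lem:subst}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
For $\mathsf o$ the argument is the standard one. Typings are invariant under $=_\beta$, and head normal forms are typable. Conversely, the head redex of a typable pure term is typed. Contracting it decreases size, by (iii) and (iv) above, so head reduction terminates.

For the other atoms, Lemma~\ref{lem:inst} reduces the claims to a closed term $t$ in the empty environment. By Lemmas~\ref{lem:approx} and~\ref{lem:shape}, if $t$ has a type $\sigma$, then it reduces to an answer. This answer is a $\lambda$-answer if $\sigma$ is a value type, and it is a value if $\sigma=\mathsf t$. Conversely, answers have type $\mathsf a$, $\lambda$-answers have type $\mathsf l$, and values have type $\mathsf t$. For $c=\mathsf l$ all types are value types. This settles $\U{ans}$, $\U{laz}$ and $\U{v}$.

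For $\U{len}$, let $t$ be $\mathsf t$-typable. Its type has the form $M_1\to\cdots\to M_k\to\mathsf t$. If $k=0$, then $t$ is scrutable. Otherwise give each $x_i$ the type $M_i\to\cdots\to M_k\to\mathsf t$. Since $O$ has every type, $P_k\pl{t}$ has type $[\,]\to\mathsf t$. By Lemmas~\ref{lem:approx} and~\ref{lem:shape}, it has an approximant $L\pl{\lambda z.p}$ where $p$ has type $\mathsf t$ in the empty environment. By Lemma~\ref{lem:shape} again, $p$ is a value. Hence $t\notin\U{len}$.

Conversely, scrutable terms are $\mathsf t$-typable. If $P_k\pl{t}$ reduces to some $L\pl{\lambda z.v}$, then it has type $[\,]\to\mathsf t$. In such a derivation $x_k$ receives an arrow type, so the argument of its ES is typed. Continuing outwards, $t$ is typed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
Let $t=_\beta\lambda x_1\dots x_m.\,y\,t_1\cdots t_k$, and put $w:=\lambda z_1\dots z_k.I$. Obtain $t'$ by substituting $w$ for all free variables, and let $\vec w$ consist of $m$ copies of $w$. Then $t'\,\vec w\,z=_\beta z$, and Lemma~\ref{lem:conv} gives the typing. By Lemmas~\ref{lem:approx} and~\ref{lem:shape}, this term has an approximant $L\pl{v}$ with $z:[\mathsf o]\vdash v:\mathsf o$, where $L$ does not bind $z$. Only $(\mathsf{var})$ gives the type $\mathsf o$ to a value, so $v=z$.
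\end{proof}

\section{Proofs of Section~\ref{sec:six}}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
(1) The set $\U{ans}$ is generic. By Lemma~\ref{lem:basic}, membership of $t\,x_1\cdots x_n$ in it is preserved when $t$ is instantiated, reduced, approximated, or replaced by $t^\bullet$.

(2) Let $a$ be a normal partial term. Unfold all its ES by meta-level substitution, treating $\bot$ as a constant. By induction on $a$, the result is $\beta$-normal, and it is an abstraction only if $a$ is a $\lambda$-answer. The point is that the argument of an ES unfolds to a normal form that is not an abstraction, and substituting such a term creates no redex.

If $a$ is unsolvable, the head of this normal form is $\bot$. So $a\,x_1\cdots x_k=_\beta\Omega\,t_1\cdots t_j$ for some $k$ and some terms $t_i$. By the Church--Rosser theorem, no instance of this term is $\beta$-equal to an abstraction. Hence $a\,x_1\cdots x_k\in\U{laz}$.

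It remains to see that $s\in\U{laz}$ implies $s\,x\in\U{ans}$. If a closed instance $s'v$ reduces to an answer, it is $\mathsf a$-typable, so $s'$ has an arrow type. By Lemmas~\ref{lem:approx} and~\ref{lem:shape}, $s'$ then reduces to a $\lambda$-answer.

(3) Let $a=L\pl{v}$ with $v^\delta=\lambda y.p$, and let $n=\mathrm{rk}(a)$. Since $a$ is a closed answer, $n\geq1$. Suppose that $p\,x_2\cdots x_n\notin\U{ans}$. Then $v^\delta\,y\,x_2\cdots x_n$ is $\mathsf a$-typable, so $v^\delta$ has a type $\tau=M_1\to\cdots\to M_n\to\sigma$ in the empty environment.

With the atom $\mathsf a$, the term $\delta$ has no value type. By Lemma~\ref{lem:subst}(2), $v$ itself therefore has type $\tau$ in the empty environment. So does $a$, by $(\mathsf{es})$ with empty multisets. Then $a\,x_1\cdots x_n$ is $\mathsf a$-typable, contradicting $\mathrm{rk}(a)=n$. Hence $\mathrm{rk}(p)\leq n-1$.
\end{proof}

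\end{document}
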